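# Andreev Spectroscopy of Phase Qubits with a Strong Probe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the low-energy subgap current between a superconducting phase qubit and a long dirty wire to all orders in the tunnel conductance. The wire is a sub-Ohmic bath and localizes the phase at a critical coupling. At zero temperature the current is proportional to $V^2$ below this coupling, to $V$ at it, and to $V^{1/2}$ above it. Below it, the first two terms of the characteristic determine the intrinsic damping of the qubit, even if the probe dominates the decoherence. At the critical coupling the conductance tends to the universal value $e^2/\hbar$. Its first logarithmic correction vanishes, and we find the second one explicitly.

## 1. INTRODUCTION

A qubit must be isolated to stay coherent, and coupled to something to be seen. For a superconducting phase qubit, whose two states differ in the phase of a small island, a *dc* measurement offers a simple compromise. Feigel'man, Ioffe, Geshkenbein and Blatter [1] proposed to attach a dirty normal wire to the island through a tunnel barrier of conductance $G_te^2/\hbar$. To order $G_t^2$ they expressed the Andreev current through the Cooperon of the wire and the equilibrium phase correlator of the qubit. For a long wire they found a threshold at $2eV=\hbar\Omega$, where $\hbar\Omega$ is the level splitting. Below it the conductance is proportional to $\Gamma V^{3/2}$, which gives access to the decoherence rate $\Gamma$.

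That formula requires a probe which leaves the qubit undisturbed. Here we remove this requirement for the long wire at low energies. The physics is as follows. Below threshold a single Cooper pair cannot enter the island of an ideal qubit, because it would excite it, but two pairs can. Since slow pairs return to the contact many times, this process overtakes the decoherence signal as $V\to0$. A stronger contact also softens the qubit, until the phase freezes in one of its two wells and ordinary Andreev reflection reappears. At the point where this happens, the susceptibility of the qubit is the inverse of that of the wire, and $G_t$ drops out of the current.

We obtain the low-energy characteristic in all three regimes, Eqs. (10), (11) and (23), and a formula for the intrinsic damping that holds for any subcritical probe, Eq. (13). Our central result is the universal critical conductance, Eq. (20). The derivation is an asymptotic calculation, controlled by the large conductance of the wire and by a coupling that flows to zero. It is not a mathematical proof, and it takes the equilibrium phase diagram from the literature.

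Lowest-order formulas for the Andreev current with a fluctuating phase were derived in Refs. [2,3]. Higher orders were summed for a classical phase in Ref. [4], and the suppression of phase fluctuations by Andreev coupling to a *film* was studied in Ref. [5]. A sub-Ohmic transition produced by an $RC$ line was proposed in Ref. [6], and linear heat transport at such transitions was computed in Ref. [7]. Nonlinear currents at other impurity critical points are known [8,9], as is a universal linear conductance of critical superconducting nanowires [10]. In our problem the voltage shifts the spectrum of the same bath that causes the transition. To our knowledge, the resulting characteristic has not been found before.

## 2. PHASE QUBIT AND DIFFUSIVE WIRE

We use the two-level model of Ref. [1] at the degeneracy point, with one Andreev contact. The phase of the island is $\pm\pi/2$, so that $e^{i\phi}=i\sigma_z$. With $\hbar=k_B=1$ and $\mu=2eV$,

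$$H=-\frac{\Omega}{2}\sigma_x+\sigma_z\left(X_0+Be^{-i\mu t}+B^\dagger e^{i\mu t}\right)+H_{\rm env}+H_{\rm wire}. \tag{1}$$

Here $B$ removes a pair from the wire at the contact, and all energies lie far below the superconducting gap. The Gaussian force $X_0$ describes the intrinsic Ohmic environment [11]. Its spectrum is $S_0(\nu)=\pi\alpha\nu/(1-e^{-\nu/T})$, and for $\alpha\ll1$ the qubit without the probe has $\Gamma=\pi\alpha\Omega/2$. The aim of the spectroscopy is to find $\alpha$.

The correlators $\langle B(t)B^\dagger(0)\rangle$ and $\langle B^\dagger(t)B(0)\rangle$ have the same spectrum $K(\omega)=A(\omega)/(1-e^{-\omega/T})$, where [1,3,12]

$$A(\omega)=\frac{G_t^2}{8}\int dE\,C(E)\left[\tanh\frac{E+\omega/2}{2T}-\tanh\frac{E-\omega/2}{2T}\right]. \tag{2}$$

For a long wire the Cooperon is $C(E)=\rho\,{\rm Re}\sqrt{{\cal D}/(-2iE)}$. Here $\cal D$ is the diffusion constant and $\rho$ is the resistance per unit length in units of $\hbar/e^2$. Summing over the poles of the hyperbolic tangents gives $A=-2\gamma\,{\rm Im}\,p$, with

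$$p(\omega)=-\sqrt{\pi T}\;\zeta\!\left(\frac12,\frac12-\frac{i\omega}{4\pi T}\right),\qquad \gamma=\frac{G_t^2\rho\sqrt{\cal D}}{4}, \tag{3}$$

where $\zeta$ is the Hurwitz function. The retarded response of $B$ is therefore $-\gamma p(\omega)$ plus a constant, which drops out because $\sigma_z^2=1$. At $T=0$,

$$p(\omega)=\sqrt{-i\omega},\qquad K(\omega)=\gamma\sqrt{2\omega}\,\theta(\omega),\qquad I_{\rm cl}=2e\gamma\sqrt{2\mu}. \tag{4}$$

The current $I_{\rm cl}=2eA(\mu)$ is the one that flows when the phase is fixed. It can be measured far from the degeneracy point and calibrates $\gamma$. The dimensionless strength of the probe is $\lambda=\gamma/\sqrt\Omega$.

As in Ref. [1], the wire is a good conductor: $g=1/\rho L\gg1$, where its length $L$ exceeds the diffusion length at the energies of interest. The connected term with $2n$ tunnelling events in the action of the phase is a sum of tree diagrams of order $G_t^{2n}\rho^{2n-1}$, and each loop costs a further factor $1/g$ [4]. At fixed $\lambda$ we have $G_t^2\propto g$, so this term scales as $g^{1-n}$. Only $n=1$ survives as $g\to\infty$. In this limit, which we take first, $B$ is a Gaussian field. We keep all orders in $\lambda$.

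At $V=0$, Eq. (1) is then a spin-boson model with spectral density proportional to $\omega^{1/2}$. We use two established facts about it.

(a) It has a continuous transition at a finite coupling $\lambda_c$ [13,14]. For $\lambda<\lambda_c$ the static susceptibility $\chi_0$ of $\sigma_z$ is finite. For $\lambda>\lambda_c$ there is a spontaneous moment $m_0=|\langle\sigma_z\rangle|$.

(b) The transition belongs to the class of the Ising chain with interaction $\tau^{-3/2}$ [14]. This chain is at its upper critical dimension, so the critical point is Gaussian with a marginally irrelevant quartic coupling [15]. For the lattice chain, the Gaussian character of the scaling limits is proved in Ref. [16].

For $\alpha\to0$ the only energy scales are $\Omega$ and $\gamma^2$, so $\lambda_c$ is a pure number. We shall not need its value.

## 3. ANDREEV CURRENT

We first express the current through the correlator of the qubit. Let $\xi$ be a field that counts the pairs leaving the wire. Integrating out $B$ and $X_0$ gives an influence functional $\Phi$ quadratic in the path of $\sigma_z$ on the Keldysh contour. The counting field enters only the term of $i\Phi$ that joins the two branches, $\iint\sigma_-(t)N_\xi(t-t')\sigma_+(t')\,dt\,dt'$, where

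$$N_\xi(\nu)=K(\nu+\mu)e^{i\xi}+K(\nu-\mu)e^{-i\xi}+S_0(\nu). \tag{5}$$

We write $N=N_{\xi=0}$. Differentiation with respect to $i\xi$ gives

$$I=2e\int\frac{d\nu}{2\pi}\,D(\nu)\left[K(\mu-\nu)-K(-\mu-\nu)\right]. \tag{6}$$

Here $D(\nu)=\int dt\,e^{i\nu t}\langle\sigma_z(t)\sigma_z(0)\rangle$ is the full correlator in the biased steady state. Relations of this type are standard [17,18]. If $D$ is replaced by the equilibrium correlator without the probe, Eq. (6) becomes the formula of Ref. [1]. The task is to find the true $D$.

Consider $\mu,T\ll\Omega$. At frequencies $\nu\gg\mu,T$ the kernel of $\Phi$ differs from its ground-state form only by relative terms $\mu^2/\nu^2$ and $T^2/\nu^2$. For example, $p(\nu+\mu)+p(\nu-\mu)=2p(\nu)(1-\mu^2/8\nu^2+\dots)$ at $T=0$. The fast components of $\sigma_z$ can therefore be integrated out in equilibrium.

This step generates terms that are analytic in frequency and even in the slow component $s(t)$. It leaves the nonanalytic kernel of $\Phi$ unchanged. The action of $s$ is

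$$S=\Phi[s]-\oint dt\left(\frac r2s^2+\frac{u}{24}s^4\right). \tag{7}$$

We measure $r$ from its critical value. Terms with more fields or with derivatives give corrections that vanish as powers of the energy.

Near $\lambda_c$ the equilibrium Matsubara propagator is $1/(r+2\gamma|\omega|^{1/2})$. The one-loop corrections are $-\frac32u^2J$ to $u$ and $-\frac12urJ$ to $r$. Here $J=\int d\omega/(8\pi\gamma^2|\omega|)=d\ell/4\pi\gamma^2$ is the integral over a shell of logarithmic width $d\ell$. With $w=u/4\pi\gamma^2$ we obtain the usual marginal flow [15],

$$\frac{dw}{d\ell}=-\frac32w^2,\qquad w\simeq\frac{2}{3\ell},\qquad r\propto(\lambda_c-\lambda)\,\Omega\,\ell^{-1/3}. \tag{8}$$

The flow stops at $\ell=\ln[\Omega/\max(\mu,T,r^2/\gamma^2)]$. Thus $w$ is a small parameter near the transition, although $\lambda$ is not.

To zeroth order in $u$, the retarded susceptibility and the correlator are

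$$\chi^{-1}(\nu)=r+\gamma\,[p(\nu+\mu)+p(\nu-\mu)]-\frac{i\pi\alpha\nu}{2},\qquad D=|\chi|^2N. \tag{9}$$

Insert this in Eq. (6). The products $K(\nu-\mu)K(\mu-\nu)$ and $K(\nu+\mu)K(-\mu-\nu)$ cancel under $\nu\to-\nu$, since $|\chi|^2$ is even. Detailed balance for $K$ and $S_0$ reduces the remaining terms to $I=I_{4e}+I_{2e}$, with

$$\begin{aligned}
I_{4e}&=2e\,(1-e^{-2\mu/T})\int\frac{d\nu}{2\pi}\,|\chi(\nu)|^2\,K(\mu+\nu)\,K(\mu-\nu),\\
I_{2e}&=2e\,(1-e^{-\mu/T})\int\frac{d\nu}{2\pi}\,|\chi(\nu)|^2\,S_0(\nu)\,K(\mu-\nu).
\end{aligned}\tag{10}$$

In $I_{4e}$ two pairs tunnel together. In $I_{2e}$ one pair tunnels and the intrinsic environment takes up energy.

Let $T=0$ and neglect $\alpha$ for the moment. The substitution $\nu=\mu\sin2\vartheta$ gives $\sqrt{\mu\pm\nu}=\sqrt\mu\,(\cos\vartheta\pm\sin\vartheta)$. Then $\chi^{-1}=\gamma\sqrt{2\mu}\,(x+e^{-i\vartheta})$ with $x=r/\gamma\sqrt{2\mu}$, and

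$$I_{4e}=\frac{e^2V}{\hbar}F(x),\qquad F(x)=\frac4\pi\int_{-\pi/4}^{\pi/4}\frac{\cos^22\vartheta\;d\vartheta}{1+2x\cos\vartheta+x^2}. \tag{11}$$

This is the scaling form of the characteristic near the transition. It has relative corrections of order $w$ and applies for $x>-1$, where $\chi^{-1}(0)>0$. The vicinity of $x=-1$ is treated in Sec. 4.

Now take any fixed $\lambda<\lambda_c$ and let $\mu\to0$ at $T=0$. We identify $r$ with the exact $1/\chi_0$, as in the generalized Shiba relation [19]. The vertex $u$ then acts through the change of $\langle s^2\rangle$ with bias. Frequencies $|\nu|\lesssim\mu$ carry $D\sim\chi_0^2\gamma\sqrt\mu$ and contribute $O(\mu^{3/2})$ to this change. At higher frequencies $\delta D=O(\mu^2\nu^{-3/2})$, which contributes no more. Diagrams with more soft lines are of higher order, and the regular frequency dependence of $\chi^{-1}$ is $O(\nu^2)$. Hence Eq. (10) has a relative error $O(\mu^{3/2})$, without any assumption that $w$ or $\lambda$ is small.

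For large $x$ we have $F=x^{-2}[1-64\sqrt2/(15\pi x)+\dots]$. The leading term of $I_{2e}$ is $(4\sqrt2/15)\,e\alpha\gamma\chi_0^2\mu^{5/2}$. Therefore

$$I=a\mu^2\left[1+b\sqrt\mu+O(\mu)\right],\qquad a=e\gamma^2\chi_0^2,\qquad b=\frac{4\sqrt2\,\alpha}{15\gamma}-\frac{128\,\gamma\chi_0}{15\pi}. \tag{12}$$

As a check, put $\chi_0=2/\Omega$ and $\alpha=2\Gamma/\pi\Omega$. The term proportional to $\alpha$ then gives $dI/dV=(32/3\pi)\,e^2G_t^2\rho\sqrt{\cal D}\,\Gamma(eV)^{3/2}/\Omega^3$. This is the low-voltage result of Ref. [1], including its numerical coefficient.

Equation (12) shows that this term is never the leading one as $V\to0$. The two-pair current is larger for $\mu<(225/32)(\gamma/\alpha)^2$. It also contributes to the $V^{5/2}$ term itself, so a fit of that term to the weak-probe formula underestimates the damping. Eliminating $\chi_0$ removes this error:

$$\alpha=\frac{\gamma}{\sqrt2}\left(\frac{15}{4}\,b+\frac{32}{\pi}\sqrt{\frac ae}\right). \tag{13}$$

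Every quantity on the right is obtained from a *dc* characteristic. The relation holds for all $\lambda<\lambda_c$, including probes that damp the qubit far more strongly than its own environment does.

## 4. UNIVERSAL CONDUCTANCE

At $\lambda=\lambda_c$ and $T=0$ we have $x=0$, and Eq. (11) gives $F(0)=1$. The conductance is $e^2/\hbar$, whatever the values of $G_t$, $\rho$, $\cal D$ and $\Omega$. The intrinsic damping changes it only by a relative amount of order $\alpha\sqrt\mu/\gamma$, and we drop it from now on. One might still expect a slowly decaying correction of order $w\sim1/\ell$. We now show that this correction is absent and calculate the next one.

Both steps follow from a sum rule. Let $P$ be an even positive measure with compact support and total weight $|P|$, not concentrated at zero. Suppose that $s$ is Gaussian, with

$$\chi^{-1}(\nu)=2\gamma\int dP(\omega)\,p(\nu+\omega),\qquad N(\nu)=2\int dP(\omega)\,K(\nu+\omega). \tag{14}$$

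The wire alone corresponds to weights $1/2$ at $\omega=\pm\mu$, so that $|P|=1$. By Eq. (4), $K=\gamma({\rm Re}\,p-{\rm Im}\,p)$ on the whole real axis. Thus $N={\rm Re}\,\chi^{-1}-{\rm Im}\,\chi^{-1}$, and

$$D(\nu)={\rm Re}\,\chi(\nu)+{\rm Im}\,\chi(\nu). \tag{15}$$

Since $p(-\omega)=p(\omega)^*$, the bracket in Eq. (6) equals ${\rm Re}\,Q+{\rm Im}\,Q$, where $Q(\nu)=\gamma[p(\nu-\mu)-p(\nu+\mu)]$. The functions ${\rm Re}\,\chi$ and ${\rm Im}\,Q$ are even, while ${\rm Im}\,\chi$ and ${\rm Re}\,Q$ are odd. The even part of the integrand is therefore ${\rm Im}(\chi Q)$.

In the upper half-plane $|\arg p|\le\pi/4$. Hence ${\rm Re}\,\chi^{-1}>0$ and $\chi Q$ is analytic there. At large $|\nu|$ we have $Q\simeq-\mu\gamma p/\nu$ and $\chi\simeq1/(2\gamma|P|p)$, so $\chi Q\simeq-\mu/(2|P|\nu)$. The integral along the real axis is then fixed by the large semicircle and equals $i\pi\mu/2|P|$. We obtain

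$$I=\frac{e\mu}{2|P|}=\frac{e^2V}{|P|}. \tag{16}$$

The current depends on the total weight of $P$ and not on its shape.

At first order in $u$ the only self-energy is the Hartree term. Its equilibrium part is already included in the condition $r=0$. The remainder is $\frac u2\,\delta\langle s^2\rangle$, and Eq. (15) gives

$$\delta\langle s^2\rangle={\rm Re}\int\frac{d\nu}{2\pi}\left[\chi(\nu)-\frac{1}{2\gamma p(\nu)}\right]=0. \tag{17}$$

The integral vanishes because the bracket is analytic in the upper half-plane and decays as $\nu^{-5/2}$. There is thus no correction of order $w$. The iterated Hartree diagram of order $w^2$ is proportional to Eq. (17) and vanishes as well.

The remaining diagram of order $w^2$ has three propagators between two vertices. To evaluate it, use $p(\nu+\mu)^2-p(\nu-\mu)^2=-2i\mu$ to write

$$\chi(\nu)=\frac{p(\nu+\mu)-p(\nu-\mu)}{-2i\mu\gamma}=\frac1{2\mu}\int_{-\mu}^{\mu}\frac{d\omega}{2\gamma\,p(\nu+\omega)}.$$

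The bias simply averages the equilibrium susceptibility over a window of width $2\mu$. By Eq. (15) the same is true of $D$. In the time domain,

$$D(t)=\frac{(it+0)^{-1/2}}{\sqrt{8\pi}\,\gamma}\,\frac{\sin\mu t}{\mu t},\qquad K(t)=\frac{\gamma\,(it+0)^{-3/2}}{\sqrt{8\pi}}. \tag{18}$$

The diagram adds to $N(t)$ the correlator of the force $us^3/6$, which is

$$\frac{u^2}{6}D(t)^3=2K(t)\,\varepsilon\left(\frac{\sin\mu t}{\mu t}\right)^3,\qquad \varepsilon=\frac{u^2}{96\pi\gamma^4}=\frac{\pi w^2}{6}. \tag{19}$$

Causality fixes the corresponding retarded self-energy up to a constant. This constant does not depend on $V$, since the last factor is $1+O(t^2)$ at short times, and it is cancelled by the condition $r=0$.

The factor $(\sin\mu t/\mu t)^3$ is the Fourier transform of an even probability distribution on $[-3\mu,3\mu]$. The corrected propagator therefore still has the form (14), now with $|P|=1+\varepsilon$. Equation (16) gives $I=e^2V[1-\pi w^2/6+O(w^3)]$. The two-loop term in the flow (8) changes $w$ by a relative amount $O(\ln\ell/\ell)$, so that

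$$\frac IV=\frac{e^2}{\hbar}\left[1-\frac{2\pi}{27\,\ell^2}+O\!\left(\frac{\ln\ell}{\ell^3}\right)\right],\qquad \ell=\ln\frac{\hbar\Omega}{eV}. \tag{20}$$

Both the limiting value and the coefficient $2\pi/27$ are universal.

The noise identifies the carriers of this current. In the Gaussian theory, each frequency $\nu>0$ contributes to the generating function $Z(\xi)$ the inverse of the Keldysh determinant $|\chi|^{-2}-N_\xi(\nu)N_\xi(-\nu)+N(\nu)N(-\nu)$. At the critical point $|\chi|^2K(\mu+\nu)K(\mu-\nu)=\sqrt{1-\nu^2/\mu^2}$ for $|\nu|<\mu$. Over a long time $t$ we thus have

$$\frac{\ln Z}{t}=-\int_0^\mu\frac{d\nu}{2\pi}\ln\left[1-\sqrt{1-\nu^2/\mu^2}\,\left(e^{2i\xi}-1\right)\right]. \tag{21}$$

Charge is transferred in units of $4e$, and the transfers are bunched. The first two cumulants give a zero-frequency noise $S_I=2e^*I$ with $e^*=4e\,(1+8/3\pi)$.

In the opposite regime $eV\ll T\ll\Omega$, Eqs. (3) and (10) give a second universal constant,

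$$\frac IV=\frac{2e^2}{\pi\hbar}\int_{-\infty}^{\infty}dz\;\frac{\sin^2\arg\zeta\!\left(\frac12,\frac12-\frac{iz}{2\pi}\right)}{\sinh^2z}. \tag{22}$$

Equations (21) and (22) have relative corrections of order $w$.

We turn to the localized side, $r<0$, again at $T=0$. The bias adds $\gamma\sqrt{2\mu}$ to $r$ and so works against localization. The sum $M=\gamma\sqrt{2\mu}\,(1+x)$ changes sign at $eV_c=r^2/4\gamma^2$. For $|1+x|\ll1$ the dominant fluctuations are slow compared with $\mu$, and

$$\chi^{-1}\simeq M-\frac{i\gamma\nu}{\sqrt{2\mu}},\qquad N\simeq\gamma\sqrt{2\mu}.$$

These are the response and noise of a classical overdamped particle at temperature $\mu$. Such a voltage-induced temperature is familiar from other critical systems [20]. The stationary distribution of $s$ is proportional to $\exp[-(Ms^2/2+us^4/24)/\mu]$, and Eq. (6) reduces to $I=\langle s^2\rangle I_{\rm cl}$. With $s^2=\mu y^2/\gamma\sqrt{2\mu}$,

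$$I=\frac{4e^2V}{\hbar}\;\frac{\int dy\,y^2\,e^{-(1+x)y^2/2-\pi wy^4/12}}{\int dy\;e^{-(1+x)y^2/2-\pi wy^4/12}}. \tag{23}$$

For $\sqrt w\ll1+x\ll1$ this gives $I=4e^2V/\hbar(1+x)$, which matches the limit of Eq. (11) as $x\to-1$.

For $x<-1$ and $|1+x|\gg\sqrt w$, the field stays near the minima $s^2=6|M|/u$. This is the saddle point of Eq. (7) at leading order in $w$, so the condition $|1+x|\ll1$ is no longer needed. We find

$$I=\frac{12e^2}{\pi\hbar w}\left(\sqrt{V_cV}-V\right). \tag{24}$$

Close enough to $\lambda_c$, where $w\ll1$, the current thus has a maximum at $V_c/4$, followed by negative differential conductance. For any $\lambda>\lambda_c$, the term $2\pi m_0^2\delta(\nu)$ in $D$ gives $I\to m_0^2I_{\rm cl}\propto V^{1/2}$ as $V\to0$.

Three effects limit these results in a real device.

(i) The closed forms at $T=0$ require $\mu\gg T$, $\mu\gg{\cal D}/L^2$ and $\mu\gg1/\tau_\varphi$, where $\tau_\varphi$ is the electron dephasing time. Equation (10) accommodates dephasing through the replacement $-i\omega\to-i\omega+1/\tau_\varphi$ in $p$.

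(ii) A flux detuning $-h\sigma_z$ adds an elastic current $h^2\chi(0)^2I_{\rm cl}$. At the critical point it is negligible for $h^2\ll\gamma\mu^{3/2}$. A residual average of $e^{i\phi}$, absent in the symmetric two-level model, produces a similar background.

(iii) A coupling $\lambda\sim1$ means a classical Andreev resistance of order $\hbar/e^2\approx4\,$k$\Omega$ at $\mu=\Omega$. This requires $G_t\sim\sqrt g$, that is, a barrier with many weakly transmitting channels whose resistance still exceeds that of the wire. The corrections neglected in Sec. 2 are then of order $1/g$. Since $\lambda=\gamma/\sqrt\Omega$, the transition can be crossed in one sample by tuning $\Omega$ with a gate.

In conclusion, we have extended the relation of Ref. [1] between the subgap current and the qubit correlator to a long-wire probe of arbitrary strength, and evaluated it for $eV,T\ll\hbar\Omega$. For $\lambda\sim1$ and $eV\sim\hbar\Omega$, Eq. (6) remains valid, but we have no closed form for $D$. Below the critical coupling, Eq. (13) separates the intrinsic damping from the effect of the probe. At the critical coupling the qubit and the wire form an ohmic conductor of conductance $e^2/\hbar$, which carries charge in units of $4e$.
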